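# Optimal rates and exact loss thresholds for enhancing two-mode squeezed entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon subtraction and other heralded operations can raise the entanglement of a two-mode squeezed state at the cost of discarding runs. We maximise the entanglement gain rate, which is the success probability times the relative increase in log-negativity, over all local operations and classical communication. If the modes arrive through channels of transmission $\eta$ and $\eta'$, no protocol exceeds $\eta\eta'/4$ at any squeezing, and a pair of one-photon filters approaches this value at weak squeezing. Without loss we obtain the optimum at every squeezing and success probability. We then treat photon subtraction with any number of beam splitters, feed-forward, inefficient detectors, and unequal losses before and after the operation. With at most $t$ counts per mode, a gain is possible if and only if $\eta\eta'>1/(t+1)^2$. The rate of subtraction therefore falls faster than any power of the transmission. Finally, we find the optimal subtraction strategy to leading order in the squeezing. It removes one photon from each mode, and without loss its rate is 2.5 times that of the one-sided scheme found to be best with fixed beam splitters.

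## I. Introduction

Quantum communication consumes entanglement shared between distant parties, and the channels that distribute this entanglement also degrade it. The parties can repair the damage only by local operations and classical communication (LOCC). Such operations cannot raise the mean entanglement, but they can raise it in a heralded fraction of the runs [1]. For the two-mode squeezed state (TMSS) of continuous-variable optics, this requires a non-Gaussian operation [2].

Opatrný *et al.* proposed photon subtraction for this purpose [3], and Takahashi *et al.* demonstrated it [4]. Kitagawa *et al.* evaluated the resulting log-negativity [5], and Zhang and van Loock obtained closed forms for equal losses on the two modes [6]. Bartley *et al.* [7] combined gain and success probability into an entanglement gain rate, which they optimised for one beam splitter per mode. They found that removing a single photon from one mode is best without loss. They also located a loss threshold in the symmetric case and explored unequal losses numerically. Chapman *et al.* recently gave an analytic lower bound on the log-negativity for unequal losses [8].

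Other work has enlarged the set of schemes. Maimaiti and Mancini [9] and Marek *et al.* [10] showed that it pays to repeat a weak subtraction attempt until it succeeds. Fiurášek added local displacements [11], and Bartley and Walmsley compared subtraction with photon addition and replacement [12]. Noiseless linear amplification [13] offers another route, and its maximal success probability is known and approachable with linear optics [14]. Fong *et al.* optimised the conversion of a lossless TMSS into maximally entangled qudits [15]. These studies assess particular schemes or prescribe the target transformation. To our knowledge, none determines the largest possible gain rate, or the loss at which all subtraction strategies with a given number of counts fail.

In this paper we determine both. We use the figure of merit and loss model of Ref. [7], but optimise first over all LOCC protocols and then over all adaptive subtraction protocols. All results are analytic.

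Section II defines the rate and Sec. III the protocols. Section IV treats arbitrary local operations, first without and then with loss. Section V derives the loss threshold of subtraction, and Sec. VI finds the best subtraction strategy for weak squeezing. Section VII collects the results and their limitations.

## II. Negativity, gain and rate

The source emits the TMSS

$$
|\psi_\lambda\rangle=\sum_{n\ge0}\sqrt{p_n}\,|n,n\rangle,\qquad p_n=(1-\lambda^2)\lambda^{2n},\qquad 0<\lambda<1. \tag{1}
$$

The negativity $N$ and log-negativity $E_N$ of a state are defined by $E_N=\ln\|\rho^{T_A}\|_1=\ln(1+2N)$ [16]. For the source they are

$$
N_0=\frac{\lambda}{1-\lambda},\qquad E_0(\lambda)=2\,\mathrm{artanh}\,\lambda,\qquad\text{with}\quad 2\lambda\le E_0\le\frac{2\lambda}{1-\lambda^2}. \tag{2}
$$

We use the following known facts. The negativity is convex and does not increase on average under LOCC. A vector with Schmidt coefficients $c_n$, normalised or not, has $\|\rho^{T_A}\|_1=(\sum_nc_n)^2$ and $N=\sum_{n<n'}c_nc_{n'}$ [16]. Holevo and Werner [17] showed that if one party's mode has passed through the pure-loss channel $\mathcal L_\eta$ of transmission $\eta<1$, then $\|\rho^{T_A}\|_1\le(1+\eta)/(1-\eta)$ for every input. Equivalently,

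$$
N\le\frac{\eta}{1-\eta}. \tag{3}
$$

A protocol sorts its accepted runs into classes $i$, with probabilities $P_i$ and final states $\rho_i$. Its success probability is $P=\sum_iP_i$, and its entanglement gain rate is

$$
\Gamma=\sum_iP_i\left[\frac{E_N(\rho_i)}{E_0(\lambda)}-1\right]. \tag{4}
$$

With one class this is the rate of Ref. [7]. Our upper bounds hold for any sorting, and the protocols that attain them use one class. We write $[x]_+=\max(x,0)$.

## III. The protocols

Mode $A$ suffers a loss of transmission $\eta_1$ before the operation and one of transmission $\eta_2$ after it. Primes denote the same quantities for the other mode. All transmissions are positive, and we define

$$
\eta=\eta_1\eta_2,\qquad \kappa=\sqrt{\eta\eta'},\qquad \kappa_1=\sqrt{\eta_1\eta_1'}. \tag{5}
$$

The accepted branches $j$ of an LOCC protocol have product Kraus operators $A_j\otimes B_j$ satisfying

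$$
\sum_jA_j^\dagger A_j\otimes B_j^\dagger B_j\le 1, \tag{6}
$$

where the sum may be an integral. Section IV uses only this property, so it also covers separable operations.

### A. Subtraction

A *subtraction protocol* has finitely many rounds. In each round, one party sends its mode through a beam splitter with vacuum in the other port, which we call a *tap*. The reflected light goes to a photon-number-resolving detector (PNRD) or an avalanche photodiode (APD) of any efficiency. The choice of party, the transmissivity, and the decision to stop and accept may depend on all earlier readings.

The settings and readings form the *record* $r$. Its *counts* $(t,t')$ are the total readings on the two modes, with an APD click counted as one. We write $\zeta$ for the product of the transmissivities of all taps used on both modes. Reference [7] treats the case of one fixed tap per mode.

Consider PNRDs first. An inefficient detector is a loss followed by an ideal detector, and fixing the record fixes the optical network. As in Ref. [7], the lost light can be gathered into one mode $g$, so that

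$$
a^\dagger\to\alpha a^\dagger+\sum_i\beta_id_i^\dagger+\gamma g^\dagger,
$$

where the modes $d_i$ are counted ideally. Let $\beta^2=\sum_i\beta_i^2$. The same transformation results if the counted modes are split off first and the remainder passes through a loss of transmission $\tau=\alpha^2/(1-\beta^2)$.

The counting then applies an operator proportional to $(1-\beta^2)^{\hat n/2}a^t$, whose first factor only rescales the squeezing. With $b$ the annihilation operator of the second mode, the final state is

$$
\rho_{t,t'}(\mu,\tau,\tau')=(\mathcal L_\tau\otimes\mathcal L_{\tau'})\big(|\psi_{t,t'}\rangle\langle\psi_{t,t'}|\big),\qquad |\psi_{t,t'}\rangle\propto a^tb^{t'}|\psi_\mu\rangle, \tag{7}
$$

where $\mu^2=\lambda^2(1-\beta^2)(1-\beta'^2)$. If the taps on mode $A$ have total transmissivity $T$, then $\alpha^2=\eta T$ and $\beta^2\le1-T$. The same holds on the other mode, so

$$
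\mu\le\lambda,\qquad\tau\le\eta,\qquad\tau'\le\eta',\qquad\mu\sqrt{\tau\tau'}=\lambda\kappa\sqrt\zeta. \tag{8}
$$

### B. Threshold detectors

A PNRD of efficiency $x$ reads one photon with the measurement operator $\Pi^{(x)}=\sum_nnx(1-x)^{n-1}|n\rangle\langle n|$. An ideal APD click has the operator

$$
1-|0\rangle\langle0|=\int_0^1\frac{dx}{x}\,\Pi^{(x)}. \tag{9}
$$

A click is therefore a positive combination of single counts at inefficient PNRDs. For either detector type, every record leaves a mixture of states (7) that carry the counts of the record and obey Eq. (8).

### C. Weak squeezing

We will need two expansions of Eq. (7) at fixed counts. Put $\epsilon=\lambda\kappa\sqrt\zeta$. From $|\psi_{t,t}\rangle=|00\rangle+(t+1)\mu|11\rangle+\dots$ we obtain

$$
\rho_{t,t}=|00\rangle\langle00|+(t+1)\epsilon\,\big(|11\rangle\langle00|+\mathrm{h.c.}\big)+O(\lambda^2),\qquad N=(t+1)\epsilon+O(\lambda^2). \tag{10}
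$$

The omitted terms of $|\psi_{t,t}\rangle\langle\psi_{t,t}|$ are products of Fock dyads whose coefficients sum in modulus to $O(\lambda^2)$. Each product has trace norm at most one after loss and partial transposition. The error is thus uniform in the taps and losses.

In the same way, $|\psi_{1,0}\rangle=|01\rangle+\sqrt2\mu|12\rangle+\dots$ gives

$$
\rho_{1,0}^{T_A}=\tau'|01\rangle\langle01|+(1-\tau')|00\rangle\langle00|+\epsilon\big[\sqrt2\tau'|02\rangle\langle11|+2(1-\tau')|01\rangle\langle10|+\mathrm{h.c.}\big]+O(\lambda^2).
$$

The block spanned by $|01\rangle$ and $|10\rangle$ contributes at most $4\epsilon^2/\tau'\le4\lambda^2$ to the negativity. Hence, again uniformly,

$$
N(\rho_{1,0})=\sqrt2\,\tau'\epsilon+O(\lambda^2). \tag{11}
$$

## IV. Enhancement using arbitrary local operations

### A. The lossless case

Fix $P\in(0,1]$ and choose $h\in(0,p_0]$ so that the numbers $y_n=\min(h,p_n)$ sum to $P$. Let $n_h$ be the number of indices with $p_n\ge h$, and put $S=\sum_n\sqrt{y_n}$. Then

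$$
P=n_hh+\lambda^{2n_h},\qquad S=n_h\sqrt h+\lambda^{n_h}\sqrt{\frac{1+\lambda}{1-\lambda}}. \tag{12}
$$

The Procrustean filter [1] $\sum_n\sqrt{y_n/p_n}\,|n\rangle\langle n|$, applied to one mode, succeeds with probability $P$. It leaves the log-negativity

$$
\mathcal E_\lambda(P)=\ln(S^2/P). \tag{13}
$$

To see that nothing does better, let $x_{j,0}\ge x_{j,1}\ge\dots$ be the squared Schmidt coefficients of the unnormalised branch $(A_j\otimes B_j)|\psi_\lambda\rangle$. Put $x_n=\sum_jx_{j,n}$, so that $\sum_nx_n=P$.

The terms $n<k$ of Eq. (1) contribute a vector of Schmidt rank at most $k$ to each branch. By the Eckart–Young theorem, $\sum_{n\ge k}x_{j,n}$ is at most the squared norm of what the remaining terms contribute. Summing over $j$ with Eq. (6) gives the known majorisation constraints [18],

$$
\sum_{n\ge k}x_n\le\sum_{n\ge k}p_n. \tag{14}
$$

The weights $w_n=y_n^{-1/2}$ are nondecreasing, and they are constant for $n<n_h$. For $n\ge n_h$ we have $y_n=p_n$. Therefore

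$$
\sum_nw_nx_n=w_0P+\sum_{k\ge n_h}(w_k-w_{k-1})\sum_{n\ge k}x_n\le\sum_nw_ny_n=S.
$$

Convexity of the trace norm and the Cauchy–Schwarz inequality now give

$$
\sum_iP_i\|\rho_i^{T_A}\|_1\le\sum_j\Big(\sum_n\sqrt{x_{j,n}}\Big)^2\le\Big(\sum_nw_n^{-1}\Big)\Big(\sum_nw_nx_n\Big)\le S^2.
$$

By concavity of the logarithm,

$$
\sum_iP_iE_N(\rho_i)\le P\,\mathcal E_\lambda(P). \tag{15}
$$

Equations (12) and (13) are thus the exact lossless trade-off between entanglement and success probability. The optimal rate at any $\lambda$ is the maximum of $P[\mathcal E_\lambda(P)/E_0-1]$ over the single number $h$. For example, the rate of symmetric subtraction peaks at $\lambda=0.66$, where the formulae of Ref. [7] give $\Gamma\approx0.0044$. At the same squeezing, $h=1/8$ gives $\Gamma\approx0.072$.

A simpler bound follows. The function $\sum_n\sqrt{y_n}-\sqrt{\sum_ny_n}$ is nondecreasing in each $y_n$. Raising every $y_n$ to $p_n$ gives $S-\sqrt P\le S_0-1$, where $S_0=\sum_n\sqrt{p_n}=e^{E_0/2}$. Bernoulli's inequality then yields

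$$
\frac S{\sqrt P}\le1+\frac{S_0-1}{\sqrt P}\le S_0^{1/\sqrt P},\qquad\text{that is,}\qquad\mathcal E_\lambda(P)\le\frac{E_0(\lambda)}{\sqrt P}. \tag{16}
$$

Multiplying the log-negativity by a factor $G\ge1$ therefore succeeds with probability at most $1/G^2$. This derivation used only the ordering $p_0\ge p_1\ge\dots$, so it applies to any pure source with finite log-negativity.

### B. Losses

Loss after the operation is local and can be absorbed into the protocol. For the loss before it, we decompose the state into displaced pure Gaussian states, as in the theory of Gaussian entanglement of formation [19]. With environment modes $g$ and $g'$, the state after this loss is proportional to

$$
\exp\!\Big[\lambda\big(\sqrt{\eta_1}\,a^\dagger+\sqrt{1-\eta_1}\,g^\dagger\big)\big(\sqrt{\eta_1'}\,b^\dagger+\sqrt{1-\eta_1'}\,g'^\dagger\big)\Big]|0\rangle.
$$

Tracing out the environment in the coherent-state basis replaces $g^\dagger$ and $g'^\dagger$ by numbers. This leaves a mixture of vectors $\exp(\kappa_1\lambda a^\dagger b^\dagger+ua^\dagger+vb^\dagger)|00\rangle$.

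Displacing the two modes of $|\psi_{\kappa_1\lambda}\rangle$ by $\xi$ and $\xi'$ produces such a vector, with $u=\xi-\kappa_1\lambda\xi'^*$ and $v=\xi'-\kappa_1\lambda\xi^*$. Since $\kappa_1\lambda<1$, every pair $(u,v)$ arises in this way. The lossy state can thus be prepared from $|\psi_{\kappa_1\lambda}\rangle$ by random local displacements.

Every protocol on the lossy state is consequently a protocol on $|\psi_{\kappa_1\lambda}\rangle$, to which Eqs. (15) and (16) apply. Convexity of artanh gives $E_0(\kappa_1\lambda)\le\kappa_1E_0(\lambda)$. Hence every protocol, at every squeezing, obeys

$$
\boxed{\;\Gamma\le P\left[\frac{\mathcal E_{\kappa_1\lambda}(P)}{E_0(\lambda)}-1\right]\le\kappa_1\sqrt P-P\le\frac{\eta_1\eta_1'}4.\;} \tag{17}
$$

The last two bounds also hold for collective operations on $M$ copies, measured against $ME_0$. This follows by applying Eq. (16) to $|\psi_{\kappa_1\lambda}\rangle^{\otimes M}$.

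### C. Reaching the bound under loss

Suppose first that all loss precedes the operation, so that $\kappa_1=\kappa$. Let the parties apply

$$
F=\sqrt{\eta/2}\,|0\rangle\langle0|+|1\rangle\langle1|,\qquad F'=\sqrt{\eta'/2}\,|0\rangle\langle0|+|1\rangle\langle1|. \tag{18}
$$

These are one-photon noiseless amplifiers [13], each with its gain matched to its own channel.

Write $\bar\eta=1-\eta$, $D=1-\lambda^2\bar\eta\bar\eta'$ and $x=2\lambda/D$. Summing over the number of lost photons gives the unnormalised output

$$
\frac{\kappa^2(1-\lambda^2)}{4D}\Big[|00\rangle\langle00|+x\big(|11\rangle\langle00|+\mathrm{h.c.}\big)+x\lambda\bar\eta'|10\rangle\langle10|+x\lambda\bar\eta|01\rangle\langle01|+x^2(1+\lambda^2\bar\eta\bar\eta')|11\rangle\langle11|\Big].
$$

Let $W$ be the trace of the bracket, and take $\lambda\le1/7$. Then $D\ge48/49$, which gives $1\le W\le1+9\lambda^2$. Testing the partial transpose on $|01\rangle-|10\rangle$ shows that the normalised state has $2N\ge z/W$, where $z=4\lambda(1-\lambda)$. So $WE_N\ge\ln(1+z)\ge z-z^2/2$, and Eq. (2) gives

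$$
\frac{WE_N}{E_0}\ge2(1-\lambda^2)(1-3\lambda+4\lambda^2-2\lambda^3)\ge2-6\lambda+6\lambda^2.
$$

It follows that

$$
\Gamma\ge\frac{\kappa^2}4(1-\lambda^2)(1-6\lambda-3\lambda^2)\ge\frac{\kappa^2}4(1-7\lambda).
$$

For $\lambda>1/7$ the final expression is negative, and rejecting every run exceeds it. Together with Eq. (17), the optimal rate over all LOCC protocols therefore satisfies

$$
\boxed{\;(1-7\lambda)\frac{\eta\eta'}4\le\Gamma_{\rm opt}(\lambda)\le\frac{\eta\eta'}4,\qquad\sup_\lambda\Gamma_{\rm opt}(\lambda)=\frac{\eta\eta'}4.\;} \tag{19}
$$

The factor $1-7\lambda$ is independent of the losses, so one fixed squeezing serves channels of any length.

Quantum scissors [20] implement $F/\sqrt{1+\eta/2}$ with one ancillary photon, if both heralding patterns are kept and the relative phase is corrected. Ideal scissors on both modes thus give up only a factor $(1+\eta/2)(1+\eta'/2)$ in rate, which tends to one when both losses are high.

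If some loss follows the operation, we use Eq. (18) with the total transmissions. The output is then

$$
\frac{\kappa^2}{4}\big[|00\rangle\langle00|+2\lambda(|11\rangle\langle00|+\mathrm{h.c.})\big]+O(\lambda^2),
$$

so $\Gamma\to\kappa^2/4$ as $\lambda\to0$. In this case the supremum lies between $\kappa^2/4$ and $\kappa_1^2/4$.

## V. Subtraction under loss

Equation (10) shows that $t$ counts on each mode give a gain whenever $(t+1)\kappa>1$, provided the taps and the squeezing are weak enough. This weak-squeezing factor is familiar [21]. The difficulty is to rule out a gain from stronger squeezing, unequal counts or unequal losses. We will show that

$$
N\big(\rho_{t,t'}(\mu,\tau,\tau')\big)\le\frac\mu{1-\mu}\qquad\text{whenever}\qquad\sqrt{\tau\tau'}\le\frac1{\max(t,t')+1}. \tag{20}
$$

### A. Bounding the negativity

By symmetry, take $t'=t-\Delta$ with $\Delta\ge0$, and put $s=t+1$. The case $t=0$ is immediate, since loss cannot raise $N$. Let $s\ge2$. For the same reason, we may increase $\tau$ and $\tau'$ until $\sqrt{\tau\tau'}=1/s$.

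If $\mu\ge1/s$, then $\min(\tau,\tau')\le\mu$, and Eq. (3) proves the claim. From here on $\mu<1/s$.

Before the loss, the state is

$$
|\psi_{t,t'}\rangle=\sum_{m\ge0}\sqrt{\pi_m}\,|m,m+\Delta\rangle,\qquad\pi_m\propto\frac{\mu^{2m}\,(m+t)!^2}{m!\,(m+\Delta)!}. \tag{21}
$$

We resolve the loss into branches in which $l$ and $l'$ photons are lost. Each branch is a vector $\sum_mc_m|e,e'\rangle$ in Schmidt form, with $e=m-l$ and $e'=m+\Delta-l'$. Within a branch,

$$
c_m\propto\mu^m(m+t)!\sqrt{\frac{\tau^e\tau'^{e'}}{e!\,e'!}},\qquad\frac{c_{m+k}}{c_m}=\Big(\frac\mu s\Big)^k\binom{m+t+k}k\left[\binom{e+k}k\binom{e'+k}k\right]^{-1/2}.
$$

The number $c_m^2$ is the joint probability of $(m,l,l')$. Convexity of $N$ therefore gives

$$
N\le\sum_{k\ge1}\Big(\frac\mu s\Big)^k\left\langle\binom{m+t+k}k\left[\binom{e+k}k\binom{e'+k}k\right]^{-1/2}\right\rangle. \tag{22}
$$

In this average $m$ has the distribution $\pi_m$. Given $m$, the variables $e$ and $e'$ are binomial with parameters $(m,\tau)$ and $(m+\Delta,\tau')$.

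The beta integral $\binom{e+k}k^{-1}=k\int_0^1x^{k-1}(1-x)^e\,dx$ shows that, at fixed $m$, the mean of $\binom{e+k}k^{-1}$ is

$$
f(\tau)=k\int_0^1x^{k-1}(1-\tau x)^m\,dx.
$$

The mean of $\binom{e'+k}k^{-1}$ is at most $f(\tau')$, because $\Delta\ge0$. By the Cauchy–Schwarz inequality, the last factor in Eq. (22) has mean at most $\sqrt{f(\tau)f(\tau')}$.

We can now remove the asymmetry of the losses. For $v\le0$,

$$
f(e^v)=k\int_{-\infty}^0e^{ku}(1-e^{u+v})^m\,du,
$$

and the integrand is jointly log-concave in $(u,v)$. Prékopa's theorem [22] states that integrating such a function over one variable leaves it log-concave in the other. Hence $\sqrt{f(\tau)f(\tau')}\le f(\sqrt{\tau\tau'})=f(1/s)$.

All terms in Eq. (22) are nonnegative, and the sum over $k$ is

$$
\sum_{k\ge1}\binom{m+t+k}k\Big(\frac\mu s\Big)^kkx^{k-1}=\frac d{dx}\Big(1-\frac{\mu x}s\Big)^{-(m+s)}.
$$

After rescaling $x$ we obtain

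$$
N\le\mu\int_0^{1/s}\frac{\langle(m+s)y^m\rangle}{(1-\mu x)^{s+1}}\,dx,\qquad y=\frac{1-x}{1-\mu x}\in[0,1]. \tag{23}
$$

When $m$ increases by one, $(m+s)y^m$ changes by $y^m[(s+1)y-s-m(1-y)]$. Since $s\mu<1$,

$$
(s+1)y-s=\frac{1-(s+1-s\mu)x}{1-\mu x}\le\frac{1-sx}{1-\mu x},
$$

and the right side is nonnegative on the range of integration. Thus

$$
(m+s)y^m\le s+m\,\frac{1-sx}{1-\mu x}.
$$

Define $R=(1-\mu/s)^{-s}-1-\mu$. Direct integration and integration by parts give

$$
\int_0^{1/s}\frac{\mu s\,dx}{(1-\mu x)^{s+1}}=\mu+R,\qquad\int_0^{1/s}\frac{(1-sx)\,dx}{(1-\mu x)^{s+2}}=\frac R{(s+1)\mu^2}.
$$

Inserting these into Eq. (23), and writing $\bar m=\langle m\rangle$, we find

$$
N\le\mu+R\left[1+\frac{\bar m}{(s+1)\mu}\right]. \tag{24}
$$

To prove Eq. (20), it remains to show that the second term is at most $\mu^2/(1-\mu)$.

### B. The mean photon number

Relative to the case $\Delta=0$, the weights $\pi_m$ carry the nonincreasing factor $m!/(m+\Delta)!$. So $\bar m$ is largest at $\Delta=0$, and it suffices to treat that case. With $q=\mu^2$, Euler's hypergeometric transformation reads

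$$
\sum_m\binom{m+t}t^2q^m=(1-q)^{-2t-1}\sum_j\binom tj^2q^j.
$$

Taking the logarithmic derivative gives

$$
\bar m=\frac{(2t+1)q}{1-q}+\frac{\sum_jj\binom tj^2q^j}{\sum_j\binom tj^2q^j}\le\mu^2\left[\frac{2t+1}{1-\mu^2}+t^2\right]. \tag{25}
$$

The inequality uses $j\binom tj^2\le j^2\binom tj^2\le t^2\binom t{j-1}^2$ for $j\ge1$.

**One count.** For $t=1$ the exact values are

$$
\bar m=\frac{\mu^2(4+2\mu^2)}{1-\mu^4},\qquad R=\frac{\mu^2(3-\mu)}{(2-\mu)^2}.
$$

Since $(2-\mu)^2=(1-\mu)(3-\mu)+1$, the required inequality reduces to $\bar m(1-\mu)(3-\mu)\le3\mu$. After clearing denominators this becomes

$$
3(1+\mu)(1+\mu^2)-\mu(4+2\mu^2)(3-\mu)=(1-2\mu)(1-\mu)(3+\mu^2)\ge0,
$$

which holds because $\mu<1/2$.

**Two or more counts.** Let $t\ge2$. The power series of $R$ begins with $(s+1)\mu^2/(2s)$. Its successive coefficients have ratios $(s+k)/[s(k+1)]$ with $k\ge2$, and these are at most $\theta=(s+2)/(3s)$. Therefore

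$$
R\le\frac{(s+1)\mu^2}{2s(1-\theta\mu)}.
$$

It is then enough to show that $s+1+\bar m/\mu\le2s(1-\theta\mu)/(1-\mu)$. Using $2s(1-\theta)=4t/3$ and Eq. (25), this follows from

$$
\frac{2t+1}{1-\mu^2}+t^2\le\frac t\mu+\frac{4t}{3(1-\mu)}. \tag{26}
$$

On $0<\mu\le1/3$ the left side increases and the right side decreases, so we need only check $\mu=1/s$. There the left side equals $s^2+(2t+1)/[t(t+2)]\le s^2+1$. The right side equals $s^2+s/3\ge s^2+1$. This completes the proof of Eq. (20).

### C. The loss threshold

Consider a subtraction protocol that accepts only records with at most $t$ counts on each mode, and suppose that $(t+1)\kappa\le1$. By Sec. III, each accepted state is a mixture of states covered by Eq. (20) with $\mu\le\lambda$. Its negativity is therefore at most $N_0$.

If instead $(t+1)\kappa>1$, Eq. (10) gives a gain, using one PNRD or $t$ APDs per mode. Hence, with at most $t$ counts per mode,

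$$
\boxed{\;\text{subtraction can increase the entanglement}\iff\eta\eta'>\frac1{(t+1)^2}.\;} \tag{27}
$$

The threshold depends only on the product of the total transmissions. It cannot be lowered by changing the squeezing, the detectors, the position of the loss or the feed-forward rule. In particular, one APD per mode gives a gain precisely when $\eta\eta'>1/4$.

### D. The rate at high loss

More counts overcome more loss, but they are rare. Let $P_r$ and $N_r$ be the probability and final negativity of record $r$. Concavity of the logarithm gives $E_N-E_0\le2(N-N_0)/(1+2N_0)$. Combining this with convexity of $N$ and Eq. (2), we obtain

$$
\Gamma\le\frac{1-\lambda}\lambda\sum_rP_r\,[N_r-N_0]_+. \tag{28}
$$

Put $t_*=\lfloor1/\kappa\rfloor$ and $\eta_*=\min(\eta,\eta')$, and assume $\eta_*<1$. By Eq. (20), only records with at least $t_*$ counts on some mode contribute. They need at least $t_*$ emitted pairs, so their total probability is at most $\lambda^{2t_*}$.

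By Eqs. (3), (7) and (8), every record obeys $(1-\lambda)(N_r-N_0)\le(\eta_*-\lambda)/(1-\eta_*)$. Therefore

$$
\Gamma\le\frac{\lambda^{2t_*-1}[\eta_*-\lambda]_+}{1-\eta_*}\le\frac{\eta_*^{2t_*}}{4t_*(1-\eta_*)}. \tag{29}
$$

In the last step we maximised over $\lambda$ and used $(1-1/n)^{n-1}\le1/2$ for $n=2t_*$.

This bound covers every subtraction protocol, with no restriction on the counts. Since $\eta_*\le\kappa$, it decays faster than any power of $\kappa$. For $\eta=\eta'=0.1$, subtraction has $\Gamma<3\times10^{-22}$, whereas the filters (18) approach $2.5\times10^{-3}$.

## VI. Optimal subtraction for weak squeezing

### A. An upper bound on the rate

We now maximise $\Gamma$ over subtraction protocols to leading order in $\lambda$. By convexity, Eq. (28) remains valid if we add to each record the counts that ideal PNRDs would have given. In this subsection, counts refer to those ideal values.

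Records with no counts contribute nothing, by Eq. (20). Records with two or more counts on a mode arise only from the terms $n\ge2$ of Eq. (1). These terms form a vector of squared norm $\lambda^4$, whose negativity after normalisation is $N_0$. Monotonicity of $N$ bounds the contribution of these records to Eq. (28) by $\lambda^3N_0=O(\lambda^4)$.

The records $(1,1)$, $(1,0)$ and $(0,1)$ remain. Let $Q_r$ be the probability of $r$ given exactly one emitted pair. Higher emissions have total probability $\lambda^4$, so Eqs. (10), (11) and (28) give

$$
\Gamma\le\lambda^2\sum_rQ_r\,[N_r/\lambda-1]_++O(\lambda^3). \tag{30}
$$

Let $\tilde Q_r$ be the joint probability, given one pair, that $r$ occurs and both photons survive the first loss. For a $(1,1)$ record, $\tilde Q_r=Q_r$.

For a $(1,0)$ record, the second photon goes uncounted with probability $1-\beta'^2$. It survives the first loss and goes uncounted with probability at least $\alpha'^2=\tau'(1-\beta'^2)$. Hence $\tau'Q_r\le\tilde Q_r\le Q_r$, and

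$$
Q_r\big[\tau'\kappa\sqrt{2\zeta}-1\big]_+\le\tilde Q_r\big[\kappa\sqrt{2\zeta}-1\big]_+.
$$

The case $(0,1)$ is the same.

Up to $O(\lambda^3)$, the rate is thus at most $\lambda^2\kappa_1^2$ times the mean payoff of a classical stopping problem. One photon enters each party's taps. Stopping after zero, one or two detections pays $0$, $[\kappa\sqrt{2\zeta}-1]_+$ or $[2\kappa\sqrt\zeta-1]_+$, respectively.

To solve this problem, define the nondecreasing functions

$$
V_2(\zeta)=\big[2\kappa\sqrt\zeta-1\big]_+,\qquad V_j(\zeta)=\frac1\zeta\int_0^\zeta V_{j+1}(u)\,du\quad(j=0,1).
$$

We first check that $V_j$ is at least the payoff after $j$ detections. Only $j=1$ with $w=\kappa\sqrt\zeta\in[1/2,1]$ needs an argument, and there

$$
V_1=\frac{4w}3+\frac1{12w^2}-1\ge\frac{17}{12}w-1>\sqrt2\,w-1. \tag{31}
$$

Next, apply a tap of transmissivity $T$ to a mode that still holds its photon. The mean of $V$ becomes

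$$
TV_j(T\zeta)+(1-T)V_{j+1}(T\zeta)\le\frac1\zeta\int_0^{T\zeta}V_{j+1}\,du+\frac1\zeta\int_{T\zeta}^\zeta V_{j+1}\,du=V_j(\zeta).
$$

A tap on an empty mode only lowers $\zeta$. The mean of $V$ therefore never increases, whatever the strategy, and the mean payoff is at most

$$
C(\kappa)=V_0(1)=\int_0^1\!\!\int_0^1\big[2\kappa\sqrt{xy}-1\big]_+dx\,dy=\frac{8\kappa}9-1+\frac{5+6\ln2\kappa}{36\kappa^2}. \tag{32}
$$

The last expression holds for $\kappa\ge1/2$, and $C=0$ for smaller $\kappa$.

### B. The optimal strategy

The bound is approached by a version of the repeat-until-click scheme of Refs. [9,10]. Each party uses up to $M$ taps with ideal APDs, set so that a fraction $1-i/M$ of the light remains after tap $i$. Each party stops at its first click. The run is accepted if both have clicked and $2\kappa\sqrt\zeta>1$.

Given one photon on each side, the two remaining fractions are independent and uniform on $\{0,1/M,\dots,1-1/M\}$. Equation (10) is linear in $\sqrt\zeta$, so pooling the accepted records into one class costs nothing at leading order. The rate is then $\lambda^2\kappa_1^2$ times a Riemann sum for Eq. (32), up to $O(\lambda^3)$ uniformly in $M$. Letting $M\to\infty$ gives

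$$
\boxed{\;\sup_{\rm subtraction}\Gamma=\eta_1\eta_1'\,C\big(\sqrt{\eta\eta'}\big)\,\lambda^2+O(\lambda^3).\;} \tag{33}
$$

Without loss the coefficient is $1/36+(\ln2)/6\approx0.143$. By Eq. (11), the fixed $(1,0)$ strategy favoured in Ref. [7] has the coefficient

$$
\max_T\,(1-T)(\sqrt{2T}-1)=\frac{7\sqrt7-17}{27}\approx0.056.
$$

The optimum is larger by a factor of about 2.5. Feed-forward also reverses the ranking of one-sided and symmetric subtraction: by Eq. (31), it never pays to stop after a single detection, however the losses are distributed.

## VII. Conclusion

We have optimised the entanglement gain rate of a TMSS over entire classes of protocols. The results are as follows.

1. When the loss precedes the operation, the supremum of the rate over squeezing and all LOCC protocols is exactly $\eta\eta'/4$. One-photon filters reach at least a fraction $1-7\lambda$ of it, and collective operations cannot exceed it.
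2. Without loss, Eqs. (12) and (13) give the largest log-negativity at every squeezing and success probability.
3. Subtraction with at most $t$ counts per mode can give a gain if and only if $\eta\eta'>1/(t+1)^2$.
4. With unlimited counts, the rate of subtraction still falls faster than any power of the transmission.
5. To leading order in the squeezing, adaptive symmetric subtraction is optimal among subtraction protocols, with the rate (33).

Several cases remain open. With loss, the optimum at a fixed nonzero squeezing is bounded but not determined. When loss follows a general operation, our bounds differ by the factor $\eta_2\eta_2'$. Equation (27) concerns a limit on the counts, and a particular asymmetric outcome such as $(1,0)$ may fail at a smaller loss.

The supremum in Eq. (19) is approached at weak squeezing because the rate measures relative gain. For applications that need a given absolute entanglement, the relevant constraint is Eq. (15) with $\lambda$ replaced by $\kappa_1\lambda$.
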